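\documentclass[twocolumn,amsmath,amssymb,nofootinbib,aps,prd,10pt]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ts}[1]{{\boldsymbol{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact spin-down of black holes with stringy hair}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cosmic strings attached to a rotating black hole remove its angular momentum. Boos and Frolov computed this effect for test strings and left the backreaction open. We solve the backreaction problem for smeared, axially symmetric distributions of strings. We describe a class of twisting, algebraically special spacetimes which are foliated by Nambu--Goto worldsheets, and we reduce the Einstein equations sourced by these strings to equations that do not contain the radius. The class has no regular stationary rotating member with positive string density. We then prove that it contains exact time-dependent solutions in which the Kerr parameter decreases from any initial value to any smaller positive value. The string density must be small, symmetric about the equator and zero on the axis, but its profile is otherwise arbitrary. The solutions are regular on the axis and across the horizon, contain no matter other than the strings, and can be computed by quadratures to any order in the tension. We also find the spin-down rate of a slowly rotating black hole to all orders in the tension.
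\end{abstract}

\maketitle

\section{Introduction}

A thin cosmic string of tension $\mu_s$ sweeps out a timelike surface that extremizes the action
\be
I=-\mu_s\int d^2\xi\,\sqrt{-\det\gamma}\, ,
\ee
where $\gamma$ is the induced metric \cite{VS}. We use units with $G=c=1$. A continuous family of such strings is known as a string cloud, or stringy matter \cite{Letelier,BF}. Its stress-energy tensor is a negative multiple of the projector $\gamma^{ab}$ onto the worldsheets.

Boos and Frolov \cite{BF} found exact static black holes pierced by such matter. For rotating black holes they used test strings ruled by the ingoing principal null rays \cite{FHL}. One such string, at polar angle $\theta$, changes the angular momentum at the rate
\be\label{test}
\dot J=-\mu_s\, a\sin^2\theta\, .
\ee
The geometry must therefore depend on time, and its determination was left open. These principal Killing strings were later generalized to higher dimensions, with the backreaction estimated from the test fluxes \cite{BF2}. Recent simulations, also on a fixed background, indicate that an initially straight string relaxes to this configuration \cite{YT}.

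Several results go beyond the test approximation. A string along the rotation axis, which exerts no torque, was treated in \cite{GKW}. The backreaction of a general flux of angular momentum was studied in linear perturbation theory around the Schwarzschild metric in \cite{Kimura}. The closest work is that of Patel, Dadhich and Beesham \cite{PDB}. They integrated the radial equations for axially symmetric twisting metrics with strings and null radiation. In their rotating solutions without radiation, however, the string density is negative or the axis is singular. To our knowledge no regular solution of the Einstein--Nambu--Goto equations was known in which strings spin a black hole down.

In this paper we construct such solutions. They are exact, they allow any spin, and they extend over times of order $M/\mu_s$, during which the metric changes by a finite amount. We set the charge and the cosmological constant to zero.

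Section~II derives the field equations and treats stationary and slowly rotating black holes. In Section~III we impose axial symmetry, solve the equations to all orders in the tension, and state the existence theorem. Section~IV contains its proof, and Section~V discusses the results.

\section{Geometry of twisting stringy matter}

\subsection{Metric and spin coefficients}

Let $d\omega^2=2P^{-2}d\zeta d\bar\zeta$ be a metric on the sphere, with Gaussian curvature $K$, area element $dA$ and Laplacian $\triangle$. Let $\Phi\ge0$ be a function on this sphere. Neither $P$ nor $\Phi$ depends on time. The dynamical variables are two complex functions $L$ and $\Psi$ of $(u,\zeta,\bar\zeta)$. With $\partial=\partial_\zeta-L\partial_u$ and $L_u=\partial_uL$ we define
\begin{align}
&\Sigma=P^2\im\bar\partial L\, ,\qquad z=r+i\Sigma\, ,\nonumber\\
&c=\tfrac12(K-\Phi)-P^2\partial\bar L_u\, ,\nonumber\\
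&Q=P^2\re\left[\partial\bar\partial\Sigma-2\bar L_u\partial\Sigma-\Sigma(\partial\bar L)_u\right] ,\nonumber\\
&W=-zL_u+i\partial\Sigma\, ,\qquad H=\re(c-\Psi/z)\, ,
\end{align}
and we require
\be\label{con}
\im\Psi=2\Sigma\re c+Q\, .
\ee
The metric is
\begin{align}
ds^2&=|z|^2d\omega^2-2\vartheta\,(dr+Wd\zeta+\bar Wd\bar\zeta+H\vartheta)\, ,\nonumber\\
\vartheta&=du+Ld\zeta+\bar Ld\bar\zeta\, .\label{met}
\end{align}
For $\Phi=0$ this is the standard form of twisting algebraically special vacuum metrics \cite{Kerr,SKMHH}. We take $-\partial_r$ to be future directed, so that $v=-u$ is the advanced time.

A null tetrad is
\be
\ts l=\partial_r\, ,\quad \ts n=\partial_u-H\partial_r\, ,\quad \ts m=PX/\bar z\, ,
\ee
where $X=\partial-W\partial_r$. The definitions give $Xz=zL_u$ and $\im c=\Sigma_u$, and the commutators are
\begin{align}
[\ts n,\ts l]&=H_r\,\ts l\, ,\qquad [\ts m,\ts l]=(\ts m-PL_u\ts l)/\bar z\, ,\nonumber\\
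\bar z[\ts m,\ts n]&=PL_u\ts n-P(XH-2L_uH-W_u)\ts l\nonumber\\
&\quad-(H+i\Sigma_u)\ts m\, ,\nonumber\\
[\bar{\ts m},\ts m]&=i|z|^{-2}\left[(r\Sigma_u-\Sigma H-Q)\ts l-\Sigma\ts n\right]\nonumber\\
&\quad+(P_{\bar\zeta}-P\bar L_u)\ts m/z-\text{c.c.}
\end{align}
Equation (\ref{con}) is equivalent to $2\Sigma H+Q=|z|^2\im(\Psi/z^2)$. Using it, we read off the Newman--Penrose coefficients, in the conventions of \cite{NP} applied to $-ds^2$:
\begin{align}
&\kappa=\sigma=\epsilon=\tau=\pi=\lambda=0\, ,\qquad \rho=-1/z\, ,\nonumber\\
&\alpha=\frac{P_{\bar\zeta}-2P\bar L_u}{2z}\, ,\quad \beta=-\frac{P_\zeta}{2\bar z}\, ,\quad \gamma=\frac{\Psi}{2z^2}\, ,\nonumber\\
&\mu=\frac\Psi2\left(\frac1{z^2}+\frac1{|z|^2}\right)-\frac c{\bar z}\, ,\nonumber\\
&\nu=\frac Pz\left[\bar z\bar L_{uu}+(\bar\partial-2\bar L_u)c+O(r^{-1})\right] .
\end{align}

\subsection{Strings and their stress-energy tensor}

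The surfaces $\zeta=\text{const}$ are timelike and are spanned by $\ts l$ and $\ts n$. Their mean curvature is proportional to the normal part of $\nabla_{\ts l}\ts n+\nabla_{\ts n}\ts l$, that is, to $\tau-\bar\pi=0$. Hence each of them solves the Nambu--Goto equations, whether or not the metric has a Killing vector. In the Kerr case they are the principal Killing strings.

We assign the tension $d\mu_s=\Phi\,dA/8\pi$ to the strings in the element $dA$. The area element of a worldsheet is $du\,dr$, and the spacetime volume element is $|z|^2du\,dr\,dA$. Therefore
\be\label{T}
T^{ab}=-\frac{\Phi}{8\pi|z|^2}\gamma^{ab}\, ,\qquad \gamma^{ab}=-2l^{(a}n^{b)}\, .
\ee
This tensor is conserved, since each string obeys its equation of motion, and it satisfies the dominant energy condition. The Einstein equations state that
\be\label{EE}
\Phi_{11}=3\Lambda_{\rm NP}=\frac{\Phi}{4|z|^2}
\ee
and that all other Ricci scalars $\Phi_{ij}$ vanish.

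\subsection{Field equations}

The radial equations for $\rho,\sigma,\tau,\alpha,\lambda$ give $\Phi_{00}=\Phi_{01}=\Phi_{02}=0$ and $\Psi_0=\Psi_1=0$. The other Ricci identities that we need are
\begin{align}
&\partial_r\gamma=\Psi_2+\Phi_{11}-\Lambda_{\rm NP}\, ,\label{N1}\\
&\partial_r\mu-\bar\rho\mu=\Psi_2+2\Lambda_{\rm NP}\, ,\label{N2}\\
&\ts m(\alpha)-\bar{\ts m}(\beta)-|\alpha|^2-|\beta|^2+2\alpha\beta\nonumber\\
&\qquad-\mu\rho-\gamma(\rho-\bar\rho)=-\Psi_2+\Phi_{11}+\Lambda_{\rm NP}\, ,\label{N3}\\
&\ts m(\gamma)+(\bar\alpha+\beta)\gamma-\ts n(\beta)+\beta(\gamma-\bar\gamma-\mu)=\Phi_{12}\, ,\label{N4}\\
&\ts m(\nu)+(\bar\alpha+3\beta)\nu-\ts n(\mu)-\mu^2-(\gamma+\bar\gamma)\mu=\Phi_{22}\, .\label{N5}
\end{align}
The left sides of (\ref{N1}) and (\ref{N2}) both equal $-\Psi/z^3$. The first line of (\ref{N3}) equals $(c+\Phi/2)/|z|^2$, so its whole left side is $\Psi/z^3+\Phi/(2|z|^2)$. Thus (\ref{EE}) holds identically. In (\ref{N4}) the last two terms cancel, and
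\be
\Phi_{12}=\frac{P}{2z^2\bar z}\left(\partial\Psi-3L_u\Psi\right) .
\ee

Suppose that $\Phi_{12}=0$. Then $G_{ab}-8\pi T_{ab}$ is a conserved tensor proportional to $\Phi_{22}l_al_b$, so $|z|^2\Phi_{22}$ does not depend on $r$. We evaluate it as $r\to\infty$, using $c_u=-P^2(\partial-L_u)\bar L_{uu}$. Up to terms of order $1/r$,
\begin{align}
&|z|^2[\ts m(\nu)+(\bar\alpha+3\beta)\nu]=-\bar zc_u-2iP^2\bar L_{uu}(\partial-L_u)\Sigma\nonumber\\
&\qquad\qquad+P^2(\partial-2L_u)(\bar\partial-2\bar L_u)c\, ,\nonumber\\
&|z|^2[\ts n(\mu)+\mu^2+(\gamma+\bar\gamma)\mu]=-zc_u+\Psi_u\, .
\end{align}
Subtracting these relations, we arrive at our first result. \emph{The metric (\ref{met}), subject to (\ref{con}), solves the Einstein equations with the source (\ref{T}) if and only if}
\begin{align}
\partial\Psi&=3L_u\Psi\, ,\label{E1}\\
\Psi_u&=P^2(\partial-2L_u)\left[(\bar\partial-2\bar L_u)c-2i\Sigma\bar L_{uu}\right] .\label{E2}
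\end{align}
No symmetry and no small parameter have been assumed.

\subsection{Stationary and slowly rotating black holes}

Let $\Phi\not\equiv0$. Suppose that $L$ and $\Psi$ are independent of $u$, and that $\Psi$ and $\vartheta$ are regular on the sphere. By (\ref{E1}), $\Psi$ is constant. By (\ref{E2}),
\be\label{k}
K-\Phi=k=\text{const}\, .
\ee
The constraint (\ref{con}) becomes $\im\Psi=k\Sigma+\frac12\triangle\Sigma$. The form $\Sigma\,dA$ is exact, so integration gives $\im\Psi=0$ and $\triangle\Sigma=-2k\Sigma$.

For $k\le0$ this forces $\Sigma=0$. For $k>0$ we use the Lichnerowicz--Obata theorem \cite{Obata}: if $K\ge k$, the first nonzero eigenvalue of $-\triangle$ is at least $2k$, with equality only for $K\equiv k$. Hence $\Sigma=0$ again. \emph{There is no regular twisting solution of this stationary form.} The remaining solutions have $2H=k-2M/r$. For $k>0$ they are, after a rescaling, the static black holes of \cite{BF}.

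We now linearize about one of these, with $M>0$, putting $L=iy_\zeta$ with $y$ real. Then $\Sigma=\frac12\triangle y$ and $c=\frac12k+i\Sigma_u$. Equation (\ref{E2}) follows from (\ref{con}), and (\ref{E1}) is solved by $\im\Psi=3My_u$. An eigenfunction with $\triangle y=-\lambda_*y$, $\lambda_*>0$, therefore evolves as
\be\label{slow}
y\propto\exp\left[-\frac{\lambda_*(\lambda_*-2k)}{12M}\,v\right] .
\ee
Every such mode decays, and the rate is exact in the tension. For $\Phi=0$ one recovers the algebraically special frequencies \cite{CN}, with the Kerr perturbation as the zero mode $\lambda_*=2$. For uniform $\Phi$ on the unit sphere, the rotation decays at the rate $\Phi/3M$.

\section{Rotating black holes with stringy hair}

\subsection{Axially symmetric equations}

We take the sphere to be that of a static black hole,
\be
d\omega^2=dx^2/q+q\,d\phi^2\, ,\qquad q''=-2(k+\Phi)\, .
\ee
Here $|x|\le1$, $\Phi(x)$ is smooth and even, $k=1-\frac12\int\Phi\,dx$, and $q(\pm1)=0$. Then $q'(\pm1)=\mp2$, so the poles are regular. We put $\sqrt2\,d\zeta=dx/q-i\,d\phi$, $P=q^{-1/2}$ and $\sqrt2L=q\,\ell(u,x)$. Then
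\be
\vartheta=du+\re\ell\,dx+q\im\ell\,d\phi\, ,\qquad \sqrt2\,\partial=q\cD\, ,
\ee
where $\cD=\partial_x-\ell\partial_u$. The function $x$ and the form $q\,d\phi$ are smooth on the sphere. The metric is thus regular for all $r>0$, including the axis, whenever $\ell$ and $\Psi$ are regular on $|x|\le1$. The Kerr metric in ingoing coordinates corresponds to $\Phi=0$, $x=\cos\theta$, $\ell=ia$ and $\Psi=M$.

Let $G=q\bar\ell$ and $S=-q^2\bar\cD\bar\ell$. One has
\begin{align}
&\im\cD G=-2\Sigma\, ,\quad 2c=k-\cD G_u\, ,\quad S=-q\bar\cD G+q'G\, ,\nonumber\\
&(\cD f)_u=(\cD-\ell_u)f_u\, ,\quad \cD q\bar\cD-\bar\cD q\cD=4i\Sigma\partial_u\, .\label{ids}
\end{align}
The last relation implies, for any function $f$,
\be\label{key}
\cD(-q\bar\cD f+q'f)+2\Phi f=-q\bar\cD\cD f-4i\Sigma f_u-2kf\, .
\ee

First take $f=G$, apply $\cD$, and write $\cD G=A-2i\Sigma$ with $A$ real. Since $\im\cD q\bar\cD A=2\Sigma A_u$, we get
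\begin{align}
\im\cD(\cD S+2\Phi G)&=4\Sigma(k-\re\cD G_u)+2\re[\cD q\bar\cD\Sigma\nonumber\\
&\qquad-2G_u\cD\Sigma-\Sigma(\cD G)_u]\, .
\end{align}
The right side is $4(2\Sigma\re c+Q)$. So (\ref{con}) says that $\cM=\Psi-\frac14\cD(\cD S+2\Phi G)$ is real.

Next take $f=G_u$ and use $S_u=-q\bar\cD G_u+q'G_u+G_u^2$. This turns (\ref{E2}) into
\be
4\Psi_u=(\cD-2\ell_u)(\cD S_u+2\Phi G_u)\, .
\ee
By (\ref{ids}), the $u$ derivative of $\cD(\cD S+2\Phi G)$ exceeds the right side by $|S_u|^2/q^2+2q\Phi|\ell_u|^2$. The complete Einstein--Nambu--Goto system is therefore
\begin{align}
\cD\Psi&=3\Psi\ell_u\, ,\label{S1}\\
\bar S&=-q^2\cD\ell\, ,\label{S2}\\
\Psi&=\cM+\tfrac14\cD^2S+\tfrac12\cD(q\Phi\bar\ell)\, ,\qquad\cM\ \text{real}\, ,\label{S3}\\
\cM_u&=-\tfrac14|S_u|^2/q^2-\tfrac12q\Phi|\ell_u|^2\, .\label{S4}
\end{align}
Regularity requires $S=S_x=0$ at $x=\pm1$. Equation (\ref{S4}) shows that the mass aspect $\cM$ never decreases with $v$.

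We impose equatorial symmetry throughout. With $f^*(x)=\bar f(-x)$, it reads $\ell^*=-\ell$, $S^*=S$, $\Psi^*=\Psi$.

\subsection{Expansion in the string tension}

Let $\Phi=\eps\hat\Phi(x)$ and $q_0=1-x^2$, so that $q/q_0=1+O(\eps)$. We introduce the slow time $T=\eps u$ and expand $\ell=\sum\eps^j\ell^{(j)}(T,x)$, and likewise $S$, $\cM$ and $\Psi$. The leading terms are
\be
\ell^{(0)}=ia(T)\, ,\quad S^{(0)}=0\, ,\quad \cM^{(0)}=\Psi^{(0)}=M\, .
\ee

At order $j\ge1$, Eq.~(\ref{S4}) and the choice $\cM^{(j)}|_{T=0}=0$ determine $\cM^{(j)}$ from lower orders. Equations (\ref{S1}) and (\ref{S3}) give
\be\label{rec}
\tfrac14\partial_x^3S^{(j)}=3M\partial_T\ell^{(j-1)}-\tfrac12\partial_x^2\big(q_0\hat\Phi\bar\ell^{(j-1)}\big)+\dots
\ee
The omitted terms are known from earlier steps, do not contain $\ell^{(j-1)}$, and vanish for $j=1$.

Three of the four boundary conditions fix the solution of (\ref{rec}). The fourth holds exactly when the right side is orthogonal to $q_0$, because $\int q_0S_{xxx}\,dx=-2[S]_{-1}^1$ if $S_x(\pm1)=0$. Equation (\ref{S2}) then gives $\ell^{(j)}$ up to a term $ia^{(j)}(T)$, with $a^{(j)}$ real by symmetry. Also by symmetry, each orthogonality condition is one real equation. These equations are
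\be\label{rate}
\frac{da}{dT}=\Gamma a\, ,\qquad \Gamma=\frac1{4M}\int_{-1}^1q_0\hat\Phi\,dx\, ,
\ee
and $da^{(j)}/dT=\Gamma a^{(j)}+(\text{known terms})$. We choose $a(0)=a_i$ and $a^{(j)}(0)=0$. All coefficients are then smooth for all $T$ and are given by quadratures. For example,
\begin{align}
S^{(1)}&=2ia\int_{-1}^xq_0(\hat\Phi-3M\Gamma)\,dx\, ,\quad \Psi^{(1)}=3iM\Gamma ax\, ,\nonumber\\
\partial_x\ell^{(1)}&=S^{(1)}/q_0^2-\Gamma a^2\, .
\end{align}

With $J=Ma$, Eq.~(\ref{rate}) reads $dJ/dv=-a\int\sin^2\theta\,d\mu_s$, which is the sum of the torques (\ref{test}). Here it arises as the condition that the metric be regular on the axis.

\subsection{Exact solutions}

We do not claim that this series converges. The following theorem, our main result, shows that it describes exact solutions to any prescribed order.

\medskip\noindent
\textbf{Theorem.} \emph{Let $M>0$ and $0<a_f<a_i$. Let $\hat\Phi\ge0$ be smooth, even and not identically zero, with $\hat\Phi(\pm1)=0$. Fix integers $n\ge4$ and $N\ge10$. For all sufficiently small $\eps>0$, the system (\ref{S1})--(\ref{S4}) has a solution on}
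\be
|x|\le1\, ,\qquad 0\le v\le\frac{\ln(a_i/a_f)}{\eps\Gamma}\, .
\ee
\emph{Its functions $\ell$ and $\Psi$ differ from the series truncated at order $\eps^n$ by $O(\eps^{n-1})$ in $C^{N-2}$. The metric (\ref{met}) is a $C^{N-4}$ solution of the Einstein--Nambu--Goto equations for these $v$, for all $r>0$, and on the whole sphere. On compact ranges of $r$ it is uniformly $O(\eps)$-close to the Kerr metric with parameters}
\be
M\, ,\qquad a(v)=a_ie^{-\eps\Gamma v}\, .
\ee

For $a_i<M$ and small $\eps$, the surface $r=M$ is spacelike during the whole interval, as it is in the Kerr metric. Future-directed causal curves cross it only inward. The solution thus covers the exterior of the black hole together with a region inside it.

\section{Existence of exact solutions}

The system is not an evolution problem: away from the poles, $\cD$ is an operator of Cauchy--Riemann type. At the poles it degenerates, and the inverse of the linearized operator gains fewer derivatives than in the interior. We shall choose coordinates in which every nonlinear correction to the leading operator contains enough factors of $q_0$ to compensate. A contraction argument then applies.

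\subsection{Function spaces}

We work on the strip $t\in\mathbb R$, $|x|<1$, and write $D=\partial_x-i\partial_t$ and $\nabla=(\partial_t,\partial_x)$. For $j\le p$ let
\be
E^j_p=\{f\in H^j:\ q_0^{\,i-j}\nabla^if\in L^2\ \text{for}\ j\le i\le p\}\, .
\ee
So $j$ counts derivatives up to the boundary and $p$ counts interior derivatives. We use four properties.

(a) The Leibniz rule shows that $\nabla$ maps $E^j_p$ to $E^{j-1}_{p-1}$. It also shows that multiplication by $q_0$ maps $E^j_p$ to $E^{j+1}_p$ if $j<p$.

(b) If $f\in E^{j+1}_p$ vanishes at $x=\pm1$, then $f/q_0\in E^j_p$. Hardy's inequality gives $f/q_0\in H^j$. The weighted bounds follow inductively by differentiating $f=q_0(f/q_0)$.

(c) For $j\ge2$, $E^j_p$ is an algebra, since its elements are characterized by $(q_0\nabla)^if\in H^j$ for $i\le p-j$. Hence
\be
\hat E^j_p=\{f\in E^j_p:\ Df\in E^j_{p-1}\}
\ee
is also an algebra. It contains $E^{j+1}_p$.

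(d) If $f\in H^j$ and $D^lf\in E^{j-l}_{p-l}$ with $l\le j$, then $f\in E^j_p$. To see this, cover the strip by discs whose radii are comparable to $q_0$. On each disc apply the interior estimate for the elliptic operator $D^l$ to $\nabla^{j-l}f$ minus a polynomial of degree $l-1$. Poincar\'e's inequality and summation over the discs give the claim.

Finally, let
\be
\cS=\{s\in E^{N+2}_{N+4}:\ s=s_x=0\ \text{at}\ x=\pm1,\ D^4s\in E^{N-1}_N\}\, .
\ee

\subsection{The linear problem}

\noindent
\textbf{Lemma.} \emph{For a constant $w>0$, the real-linear map}
\be\label{Lw}
s\mapsto D^4s+w\,\bar s_t/q_0^2
\ee
\emph{is an isomorphism from $\cS$ onto $E^{N-1}_N$.}

\medskip\noindent
\emph{Proof.} Let $g$ be the right side. Denote the Fourier transforms in $t$ of $s,\bar s,g,\bar g$ by $A,B,g_1,g_2$. Then
\begin{align}
(\partial_x+\omega)^4A+iw\omega B/q_0^2&=g_1\, ,\nonumber\\
(\partial_x-\omega)^4B+iw\omega A/q_0^2&=g_2\, .\label{ode}
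\end{align}
Write $Z=(A,B)$ and $\hat g=(g_1,g_2)$, and let $\|\cdot\|$ be the norm of $L^2(-1,1)$. Multiply the two equations by $\bar B$ and $\bar A$, integrate, and add. The two fourth-order terms are complex conjugates of each other, so the imaginary part gives
\be\label{en}
w|\omega|\,\|Z/q_0\|\le\|q_0\hat g\|\, .
\ee

The operator $\partial_x^4$ is an isomorphism from $H^4\cap H^2_0$ onto $L^2$. The other terms in (\ref{ode}) are compact by Hardy's inequality, and they vanish for $\omega=0$. By (\ref{en}) and the Fredholm alternative, (\ref{ode}) is uniquely solvable for every real $\omega$. The inverse depends continuously on $\omega$, so it is uniformly bounded on bounded sets of $\omega$.

For $|\omega|\ge1$ put $[f]=\sum_{i\le4}|\omega|^{4-i}\|\partial_x^if\|$. We claim that
\be\label{ode2}
[f]\le C\|(\partial_x+\omega)^4f\|+C|\omega|^3\|f/q_0\|\, .
\ee
By reflection we may take $\omega\ge1$. Write $f=f_1+f_2$, where $f_1$ is the convolution of $(\partial_x+\omega)^4f$, extended by zero, with the decaying fundamental solution. Plancherel's theorem bounds $[f_1]$ by the first term. The function $f_2$ is $e^{-y}$ times a cubic polynomial in $y=\omega(x+1)$. Such functions form a finite-dimensional space, so $[f_2]$ is bounded by $C\omega^4$ times the $L^2(dx)$ norm of $f_2$ on $0<y<1$. There $q_0\le2/\omega$ and $f_2=f-f_1$, which proves (\ref{ode2}).

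Combining (\ref{ode})--(\ref{ode2}), we find
\be
[Z]\le C\left(\|\hat g\|+\omega^2\|q_0\hat g\|+|\omega|\,\|Z/q_0^2\|\right) .
\ee
Since $\|Z/q_0^2\|\le C\|Z_{xx}\|\le C\omega^{-2}[Z]$, the last term is absorbed for large $|\omega|$. Now multiply by $(1+|\omega|)^{N-2}$, square, and integrate over $\omega$. The norm of $g$ in $E^{N-1}_N$ then controls $\partial_t^i\partial_x^js$ for $j\le4$ and $i+j\le N+2$.

The cases $j>4$ follow inductively by differentiating the equation. Indeed, $\partial_x^{j-4}(\bar s_t/q_0^2)$ involves only $j-2$ derivatives in $x$, by Hardy's inequality. Thus $s\in H^{N+2}$, and the equation gives $D^4s\in H^{N-1}$. Property (d) yields $s\in E^{N+2}_{N+3}$. By (b) and the equation, $D^4s\in E^{N-1}_N$. A second use of (d) gives $s\in\cS$. \hfill$\square$

\medskip
We need a version with slowly varying coefficients. Let $a(t)$ take values in a fixed compact subset of $(0,\infty)$, with all derivatives $O(\eps)$, and put $w(t)=12M/a(t)$. Choose a partition $\sum\chi_j(t)^2=1$ on the scale $\eps^{-1/2}$. Let $R_j$ be the inverse of (\ref{Lw}) with $w$ frozen at a point of the support of $\chi_j$.

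The commutator $[D^4,\chi_j]$ involves only $D^ls$ with $l\le3$, and these lie in $E^{N-1}_N$. Hence $\sum\chi_jR_j\chi_j$ is a right inverse of
\be\label{Lv}
s\mapsto D^4s+(w\bar s)_t/q_0^2
\ee
up to an error $O(\eps^{1/2})$, which a Neumann series removes.

From now on all norms include the weight $e^{-\varkappa t}$, where $\varkappa>0$ is small. Conjugation by this weight changes (\ref{Lv}) by $O(\varkappa)$, so its right inverse stays uniformly bounded. Consider the operator
\begin{align}
&\cL(h,s)=\left(3Mh_t-\tfrac14D^3s,\ Dh+\frac{\bar s}{aq_0^2}\right) ,\nonumber\\
&\cL:\ \hat E^N_{N+5}\times\cS\to\hat E^{N-1}_{N+1}\times E^N_{N+4}\, .\label{L}
\end{align}
To solve $\cL(h,s)=(f,e)$, we first solve (\ref{Lv}) with right side $12Me_t-4Df\in E^{N-1}_N$. Then we put
\be
h=\frac1{3M}\int_{-\infty}^t\left(f+\tfrac14D^3s\right)dt\, .
\ee
The integral has norm at most $1/\varkappa$. The first equation holds by construction. The error in the second is independent of $t$ and has finite weighted norm, so it vanishes. Thus $h_t\in H^{N-1}$ and $Dh\in E^N_{N+4}$. It follows that $h\in H^N$, and then $h\in\hat E^N_{N+5}$ by (d).

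We conclude that $\cL$ has a right inverse $\cR$ with
\be\label{R}
\|\cR\|\le C/\varkappa\, ,
\ee
where $C$ is independent of $\eps$ and $\varkappa$. The construction respects equatorial symmetry, and we restrict to $h^*=-h$, $s^*=s$.

\subsection{Coordinates adapted to the axis}

Under the substitution $u=V(t,x)$ one has $\partial_u=V_t^{-1}\partial_t$ and
\be
\cD=D-b\,\partial_t\, ,\qquad b=(\ell+DV)/V_t\, .
\ee
We choose $V$ so that $b=0$ at the poles.

Let $\ell^\ap,S^\ap,\cM^\ap$ be the series of Section~III\,B truncated at order $\eps^n$. Solve $dV_0/dt=\im\ell^\ap(V_0,1)$ and set
\be
V^\ap=V_0(t)+\tfrac12q_0\re\ell^\ap(V_0,1)\, .
\ee
We work on an interval $I=[t_0,t_1]$ of length $O(1/\eps)$, which covers the required range of $T$ with a fixed margin. On $I$ we put $a(t)=a_ie^{\eps\Gamma V_0(t)}$, and we extend $a$ to a slowly varying function on $\mathbb R$. Then $b^\ap$ vanishes at the poles. The quantities $b^\ap$, $V^\ap_t-a$, $\ell^\ap-ia$ and $S^\ap$ are $O(\eps)$, and each $t$ derivative gives a further factor of $\eps$.

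We regard the approximate solution as a function of $(t,x)$ through $V^\ap$, and we seek the exact one in the form
\be
\ell=\ell^\ap+ah\, ,\quad S=S^\ap+s\, ,\quad V=V^\ap+Y\, .
\ee
Here $Y$ is real, even in $x$, and linear in $h$. It must satisfy $Y_t=\im(ah)$ and $Y_x=-\re(ah)$ at the poles. We construct it by a smoothing extension, a device familiar from free-boundary problems \cite{Beale}.

Let $d+id'\in H^{N-1/2}(\mathbb R)$ be the trace of $ah$ at $x=1$. Let $\psi$ be an even, compactly supported mollifier and put $\psi_\varrho(t)=\varrho^{-1}\psi(t/\varrho)$, with $\varrho=1-|x|$. Then $d'-\psi*d'=\partial_td''$, where $d''\in H^{N+1/2}$ is the convolution of $d'$ with a compactly supported kernel. Set
\be
Y=\int_{t_0}^t\psi*d'\,dt+\eta(\varrho)\,\psi_\varrho*(d''+\varrho\,d)\, ,
\ee
where the cutoff $\eta$ equals one near $\varrho=0$ and vanishes for $\varrho>1/2$. This function has the required boundary values. Plancherel's theorem shows that $h\mapsto\nabla Y$ is bounded on $E^N_{N+5}$, uniformly in $\eps$ and $\varkappa$. Only $\nabla Y$ enters the equations. By (b),
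\be
b=q_0\hat b\, ,\ \ \hat b\in E^{N-1}_{N+5}\, ,\qquad S=q_0^2\hat S\, ,\ \ \hat S\in E^N_{N+4}\, .
\ee

\subsection{The nonlinear problem}

For $U=(h,s)$ and $t\in I$, define $\Psi$ by (\ref{S3}) with
\be\label{Mint}
\cM=\cM^\ap|_{t_0}-\int_{t_0}^t\left(\frac{|S_t|^2}{4q^2}+\frac{q\Phi|\ell_t|^2}2\right)\frac{dt}{V_t}\, .
\ee
Then (\ref{S4}) holds. The remaining equations are $\cF(U)=0$, where
\be
\cF(U)=\left(\frac{3\Psi\ell_t}{V_t}-\cD\Psi,\ \frac1a\Big[\cD\ell+\frac{\bar S}{q^2}\Big]\right) .
\ee

We first check that no derivatives are lost. We claim that
\be\label{split}
\Psi-\tfrac14D^2S\in E^{N+1}_{N+2}\, .
\ee
One has $\cD^2S=D^2S-D(bS_t)-b(\cD S)_t$. The terms are estimated by (a) and (c):
\begin{itemize}
\item $bS_t=q_0^3\hat b\hat S_t$ lies in $E^{N+2}_{N+3}$.
\item $\cD S=q_0f$ with $f\in E^N_{N+3}$, so $b(\cD S)_t=q_0^2\hat bf_t$ lies in $E^{N+1}_{N+2}$.
\item $q\Phi\bar\ell$ is $q_0^2$ times an element of $E^N_{N+5}$, because $\Phi(\pm1)=0$. Hence $\cD(q\Phi\bar\ell)$ lies in $E^{N+1}_{N+2}$.
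\item The integrand in (\ref{Mint}) is $q_0^2$ times an element of $E^{N-1}_{N+3}$. Hence $\cM$ lies in $E^{N+1}_{N+2}$.
\end{itemize}
This proves (\ref{split}).

By the definition of $\cS$, it follows that $\Psi\in E^N_{N+2}$ and $D\Psi\in\hat E^{N-1}_{N+1}$. The functions $\Psi$, $b\Psi_t$, $\ell_t$ and $1/V_t$ also belong to the algebra $\hat E^{N-1}_{N+1}$. In the second component of $\cF$, both $D\ell$ and $b\ell_t=q_0\hat b\ell_t$ belong to $E^N_{N+4}$. Thus, near $U=0$, $\cF$ is a smooth map from the domain of $\cL$ to its target space restricted to $I$.

We now put $\varkappa=C_0\eps$ with $C_0\ge1$. Consider the linearization $\cF'(0)$. Every term that is not in $\cL$ has a smooth coefficient of order $\eps$, and the same estimates bound it. The variation of (\ref{Mint}) contains a time integral, which costs a factor $1/\varkappa$. Its coefficients $S^\ap_t$ and $\Phi\ell^\ap_t$, however, are $O(\eps^2)$. Hence
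\be\label{lin}
\|\cF'(0)-\cL\|\le C\eps\, ,
\ee
with $C$ independent of $C_0$.

Let $\chi$ be a slowly varying cutoff supported in $I$ and equal to one on a neighborhood of the required time range. Define
\be
\mathcal N(U)=-\cR\,\chi\left[\cF(U)-\cL U\right] .
\ee
By (\ref{R}) and (\ref{lin}), we can fix $C_0$ so large that $\|\mathcal N'(0)\|\le1/4$ for all small $\eps$. For this $C_0$ the weight is bounded above and below on $I$, uniformly in $\eps$. On a fixed small ball $\|\cF''\|\le C/\eps$, where the factor $1/\eps$ comes from the integral (\ref{Mint}). So $\|\mathcal N'(U)\|\le1/4+C\eps$ on the ball $\|U\|\le\eps^3$.

The residual $\cF(0)$ is $O(\eps^{n+1})$, with all its derivatives, on an interval of length $O(1/\eps)$. Therefore $\|\mathcal N(0)\|\le C\eps^{n-1/2}$. Since $n\ge4$, $\mathcal N$ is a contraction of this ball for small $\eps$. Its fixed point satisfies $\|U\|\le C\eps^{n-1/2}$ and
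\be
\cL U=-\chi\left[\cF(U)-\cL U\right] .
\ee
Hence $\cF(U)=0$ wherever $\chi=1$.

Finally, $Y=O(\eps^{n-1})$ on $I$ and $V_t>0$, so we may return to the coordinate $u$. The embedding $H^N\subset C^{N-2}$ gives the stated bounds on $\ell$ and $\Psi$. The metric contains at most two derivatives of $\ell$. It solves the field equations off the axis by Sections~II\,C and III\,A, and on the axis by continuity. This proves the theorem.

\section{Discussion}

The principal Killing strings of the Kerr metric survive the loss of its time symmetry. What they need is a shear-free null congruence with $\tau=\pi=0$, and their own gravitational field is compatible with this structure. The backreaction problem posed in \cite{BF} then becomes a problem on the space of light rays. We have solved it nonlinearly, over a time in which any prescribed fraction of the spin, short of all of it, is removed. The test-string torque is the leading term of the result, and the recursion (\ref{rec}) gives its corrections. The mass aspect changes only by $O(\eps^2)$ during the process.

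The theorem has limitations. It requires small tension, axial and equatorial symmetry, and a density that vanishes on the axis. The last condition enters only in (\ref{split}) and is not needed for the formal series. The theorem does not reach $a=0$, where we have only the linear result (\ref{slow}). The ansatz also fixes the radiation content, so the solutions in general contain a weak incoming gravitational wave. We have not shown that they are unique or stable.

The operator in (\ref{Lw}) also governs algebraically special perturbations of the Kerr metric, which were studied at small spin in \cite{BMR}. The estimates of Section~IV hold at any nonzero spin and may be useful there. It would also be interesting to drop axial symmetry and to describe exactly how a black hole aligns its spin with the strings attached to it.

\end{document}
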